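\documentclass[12pt,a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\title{Rainbow independent sets by splitting at a vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Aravind, Cambie, Cames van Batenburg, de Joannis de Verclos, Kang and Patel showed that, however a $K_r$-free graph of chromatic number $\chi$ is properly coloured, some independent set receives at least $\frac12\chi^{1/(r-2)}$ colours.
We prove this by splitting the graph at one arbitrary vertex, as in the Erd\H{o}s--Szekeres proof of Ramsey's theorem.
One inequality takes the place of the original greedy procedure and its analysis.

The same inequality gives a stronger, binomial bound.
For fixed $r$ and $\chi\to\infty$, it replaces the constant $\frac12$ by $(\frac12(r-2)!)^{1/(r-2)}-o(1)$.
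\end{abstract}

\section{Introduction}\label{sec:intro}

A graph that needs many colours but has no large clique must contain a large independent set.
This note concerns a form of this fact in which the graph comes with a proper colouring, not necessarily an optimal one, and the set is required to be {\em rainbow}: no two of its vertices may share a colour.

The question grew out of Aravind's conjecture, cf.~\cite{BBCF19}, that under any proper colouring a triangle-free graph $G$ has a rainbow induced path on $\chi(G)$ vertices.
Scott and Seymour~\cite{ScSe17} obtained rainbow induced paths whose length tends to infinity with $\chi(G)$, and Aravind, Gupta and Mathew~\cite{AGM26} recently reached length $(\log\chi(G))^{1/2-o(1)}$.
Alternate vertices of the conjectured path would form a rainbow independent set.
This consequence is known, and it extends to all clique numbers.

\begin{theorem}[Aravind {\em et al.}~\cite{ACCJKP21}]\label{thm:main}
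Let $r\ge3$ and let $G$ be a $K_r$-free graph with $\chi(G)=\chi$.
Under any proper colouring, $G$ has a rainbow independent set on $\lceil\frac12\chi^{1/(r-2)}\rceil$ vertices.
\end{theorem}

\noindent
The proof in~\cite{ACCJKP21} is already short, and it is the only one we have found in the literature.
Inside an induction on $r$, it runs a greedy procedure that repeatedly selects a vertex and deletes its colour class and its neighbourhood.
Each neighbourhood is tested against the threshold $\chi^{(r-3)/(r-2)}$.
If its chromatic number is larger, the procedure is abandoned and the induction hypothesis is applied there.
If this never happens, the deleted sets are assembled into a colouring of $G$, from which the number of rounds is bounded below.
Corsini, Picasarri-Arrieta, Pierron, Pirot and Robinson~\cite{CPPPR25} adapted the arguments of~\cite{ACCJKP21} in their work on chromatic discrepancy.

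In Section~\ref{sec:proof} we prove Theorem~\ref{thm:main} with no procedure, no threshold and no final count.
We bound $\chi$ in terms of the largest rainbow independent set, and use the fact that this quantity drops after a {\em single} deletion, just as the clique number drops inside a neighbourhood.
Both pieces can then be passed to the same induction hypothesis.
Keeping track of the drop also improves the result, as we show in Section~\ref{sec:binomial}.

\begin{theorem}\label{thm:binomial}
Let $r\ge3$ and $k\ge0$ be integers.
If a $K_r$-free graph $G$ has a proper colouring with no rainbow independent set of size $k+1$, then
\[
\chi(G)<\binom{k+r-2}{r-2}+\binom{k+r-3}{r-2}.
\]
\end{theorem}

\noindent
For $r=3$ this coincides with Theorem~\ref{thm:main}.
For $k=1$ it is sharp, by $K_{r-1}$.
For larger $r$ it gains a factor that is asymptotically linear in $r$.

\begin{corollary}\label{cor:constant}
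In Theorem~\ref{thm:main}, the set can be taken of size greater than
\[
\left(\tfrac12(r-2)!\,\chi\right)^{1/(r-2)}-(r-2).
\]
When $r=4$, it can be taken of size $\lfloor\sqrt{\chi}\rfloor$.
\end{corollary}

\noindent
The exponent cannot be raised.
Indeed, Brada\v{c}~\cite{Bra26} proved that for each fixed $r\ge3$ the Ramsey number $R(r,k)$ is $\Omega(k^{r-1}/(\log k)^{2r-4})$.
A $K_r$-free graph on $R(r,k)-1$ vertices with no independent set of size $k$ therefore has chromatic number at least $k^{r-2-o(1)}$.

\medskip

The ingredients of our proof have precedents.
Deleting a colour class together with a neighbourhood is the basic step of~\cite{ACCJKP21}.
For triangle-free graphs, it is used inductively in~\cite{AGM26} to find an induced path that meets $\chi/2$ colours.
The two-parameter recursion is that of Erd\H{o}s and Szekeres~\cite{ErSz35}.
Without the rainbow requirement, the analogue of Theorem~\ref{thm:binomial} is the bound $\chi\le\binom{\alpha+\omega-1}{\alpha}$ in terms of the independence number $\alpha$ and the clique number $\omega$, due to Ho\`ang and McDiarmid~\cite{HoMc02}.
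Our contribution is to combine the deletion step with this recursion.
The proofs below use none of the cited results.

\section{Splitting at a vertex}\label{sec:proof}

Graphs are finite, the graph with no vertices has chromatic number $0$, and induced subgraphs inherit the given colouring. We read $0^0$ as $1$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show by induction on $|V(G)|$ that, for all integers $r\ge2$ and $k\ge0$,
\begin{quote}
if $G$ is properly coloured, is $K_r$-free and has no rainbow independent set of size $k+1$, then $\chi(G)\le(2k)^{r-2}$.
\end{quote}
The theorem follows by taking $k$ to be the size of a largest rainbow independent set.

The claim is clear if $G$ has no vertices, or if $r=2$, when $G$ has no edges.
Otherwise pick a vertex $v$; then $k\ge1$.
Split $V(G)$ into the colour class of $v$, the neighbourhood $N$ of $v$, and the set $M$ of all other vertices.
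Any clique in $N$ extends by $v$, so $G[N]$ is $K_{r-1}$-free.
Any rainbow independent set in $M$ extends by $v$, so $G[M]$ has none of size $k$.
The colour class is independent, so
\begin{equation}\label{eq:split}
\chi(G)\le 1+\chi(G[N])+\chi(G[M]).
\end{equation}
Neither $N$ nor $M$ contains $v$, so induction gives
\[
\chi(G)\le 1+(2k)^{r-3}+(2k-2)^{r-2}\le\bigl(1+1+(2k-2)\bigr)(2k)^{r-3}=(2k)^{r-2}.\qedhere
\]
\end{proof}

We remark that Theorem~\ref{thm:main}, together with $|V(G)|\le\alpha\chi$, implies the Erd\H{o}s--Szekeres estimate $R(r,k)=O(k^{r-1})$ for fixed $r$.
The argument above is the textbook proof of that estimate, with chromatic number in place of order and with the colour class of $v$ in place of $v$.

\section{A binomial bound}\label{sec:binomial}

To obtain Theorem~\ref{thm:binomial}, we solve the recursion behind~\eqref{eq:split} exactly.

\begin{proof}[Proof of Theorem~\ref{thm:binomial}]
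For $r\ge2$ and $k\ge0$ with $(r,k)\ne(2,0)$, put
\[
b(r,k)=\binom{k+r-2}{r-2}+\binom{k+r-3}{r-2}.
\]
Then $b(2,k)=2$ and $b(r,0)=1$, and Pascal's rule gives $b(r,k)=b(r-1,k)+b(r,k-1)$ for $r\ge3$ and $k\ge1$.
We show $\chi(G)+1\le b(r,k)$ for all these pairs $(r,k)$, by induction on $|V(G)|$.
This is clear if $G$ has no vertices or $r=2$.
Otherwise $r\ge3$ and $k\ge1$, and with $N$ and $M$ as in Section~\ref{sec:proof}, inequality~\eqref{eq:split} yields
\[
\chi(G)+1\le\bigl(\chi(G[N])+1\bigr)+\bigl(\chi(G[M])+1\bigr)\le b(r-1,k)+b(r,k-1)=b(r,k).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:constant}]
Let $k$ be the size of a largest rainbow independent set.
Each binomial coefficient in Theorem~\ref{thm:binomial} is at most $(k+r-2)^{r-2}/(r-2)!$.
Hence $\frac12(r-2)!\,\chi<(k+r-2)^{r-2}$, which is the first assertion.
For $r=4$, Theorem~\ref{thm:binomial} reads $\chi<\binom{k+2}{2}+\binom{k+1}{2}=(k+1)^2$, so $k\ge\lfloor\sqrt\chi\rfloor$.
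\end{proof}

The factorial comes from passing $k-1$, rather than $k$, to $G[M]$.
In the same notation, the cover constructed in~\cite{ACCJKP21} gives $\chi(G)\le k\bigl(1+\max_v\chi(G[N(v)])\bigr)$, which charges every neighbourhood the same amount.
Iterating that inequality produces a bound with leading term $2k^{r-2}$, whereas the leading term in Theorem~\ref{thm:binomial} is $2k^{r-2}/(r-2)!$.

\end{document}
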